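\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ind}[3]{\langle #1,#2\mid #3\rangle}
\newcommand{\row}[1]{[#1,\bullet]}
\newcommand{\bi}{\leftrightarrow}
\newcommand{\tl}{\mathrel{\triangleright}}

\title{Greatest elements in weak equivalence classes\\ of local independence graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Directed mixed graphs with $\mu$-separation represent the local independences of partially observed stochastic processes. Every Markov equivalence class of such graphs has a greatest element. This is known to remain true when graphs are compared only on the statements whose conditioning set lies in a prescribed collection. For other families of statements, a greatest element may or may not exist.

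We determine when it does. Our main result is that, for an arbitrary family of statements about single nodes, every equivalence class has a greatest element if and only if this is so for every minor of the family on at most four nodes. The number four is optimal. For statements with nonempty conditioning sets the criterion reduces to eight explicit conditions. It can be checked in polynomial time, and when it holds, the greatest element can be constructed from the tested statements alone. For statements about sets of nodes the same question is coNP-complete. We also find the unique smallest family of statements about single nodes that determines Markov equivalence.
\end{abstract}

\section{Introduction}

Local independence expresses that the past of one process carries no further information about the immediate future of another. It goes back to Schweder \cite{schweder} and Aalen \cite{aalen}, and Didelez \cite{didelez} represented it by directed graphs with $\delta$-separation. To allow for unobserved processes, Mogensen and Hansen \cite{mh} developed the theory of directed mixed graphs (DMGs) with $\mu$-separation. Their main theorem \cite[Theorem 5.9]{mh} says that each Markov equivalence class has a member containing all other members, and that this greatest element can be constructed from the independence model. It gives a canonical target for structure learning.

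Markov equivalence involves exponentially many statements, and Mogensen \cite{weak} showed that deciding it is coNP-complete. He therefore introduced \emph{weak equivalence}, under which two graphs need only agree on a given family of statements. He proved that greatest elements exist when the family is \emph{homogeneous}, that is, consists of all statements whose conditioning set belongs to some collection. This is the strongest extension of the theorem for $\mu$-separation that we know of. Weak equivalence classes are used as learning targets by Kook and Mogensen \cite{kook}, and Kocaoglu \cite{kocaoglu} studied a related notion for acyclic graphs. Greatest elements have also been obtained for other separation criteria \cite{manten,kempf}, while they can fail to exist in graphs that represent correlated noise \cite{cdg}.

Homogeneity is a real restriction. In Didelez's formulation the past of the target process is always conditioned on, and no nonempty family of such statements is homogeneous. A test may also be available for some processes and not for others. Some assumption on the family is needed, as small examples show, but to our knowledge no necessary and sufficient condition has been given.

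In this paper we give one, for all families of statements about single nodes (Theorem \ref{thm:main}). The condition involves only four nodes at a time. It shows that homogeneity is essentially necessary at the largest conditioning sets in use, but not below them. It also shows that bounding the size of the conditioning sets, which preserves greatest elements under $\mu$-separation, destroys them under $\delta$-separation.

Section \ref{sec:graph} recalls $\mu$-separation and weak equivalence, and Section \ref{sec:minors} introduces minors. In Section \ref{sec:cond} we state eight conditions on a family and explain what they guarantee. Section \ref{sec:main} contains the main theorem, the construction of the greatest element, some consequences, and the hardness result for statements about sets. The proofs are collected in Section \ref{sec:proofs}.

\section{Independence models and graph theory}\label{sec:graph}

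\subsection{Graphs and $\mu$-separation}

A DMG on a finite set $V$ has directed edges $x\to y$ and bidirected edges $x\bi y$. Loops are allowed, and so are different edges between the same nodes. The edge $x\to y$ has a \textbf{tail} at $x$ and a \textbf{head} at $y$, and it makes $x$ a \textbf{parent} of $y$ and $y$ a \textbf{child} of $x$. The edge $x\bi y$ has two heads and makes $x$ and $y$ \textbf{siblings}. Inclusions and unions of DMGs on $V$ refer to their edge sets, and $\G+e$ is $\G$ with the edge $e$ added.

Walks may repeat nodes and edges. A walk \textbf{enters} an occurrence of a node through the mark which the preceding edge has there, and \textbf{leaves} it through the mark of the following edge. An interior occurrence is a \textbf{collider} if both marks are heads.

\begin{defn}[$\mu$-separation]
Let $A,B,C\subseteq V$. A walk is \emph{$C$-open} if its colliders are in $C$ and its other interior nodes are outside $C$. A walk \emph{connects} the \emph{statement} $\ind ABC$ if it is $C$-open, has at least one edge, starts in $A\setminus C$, and ends with a head at a node in $B$. The statement is \emph{connected} in $\G$ if $\G$ has such a walk, and \emph{separated} otherwise.
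\end{defn}

The original definition allows colliders to be ancestors of $C$. The two versions are equivalent by \cite[Proposition 3.3]{mh}. Adding edges cannot turn a connected statement into a separated one. We call $\ind\alpha\beta C$, with $\alpha\in V\setminus C$ and $\beta\in V$, a \emph{singleton statement}. It is \emph{unconditional} if $C=\emptyset$.

The \emph{latent projection} of $\G$ on $O\subseteq V$ is a DMG on $O$. It has an edge between $x$ and $y$ with given marks if and only if $\G$ has a nontrivial walk between $x$ and $y$ with these end marks, no colliders, and no interior node in $O$. By \cite[Theorem 3.12]{mh}, a statement with $A,B,C\subseteq O$ is separated in $\G$ if and only if it is separated in the latent projection.

\subsection{Weak equivalence}

\begin{defn}[Weak equivalence, \cite{weak}]
Let $\J$ be a family of statements. Two DMGs on $V$ are \emph{$\J$-equivalent} if the same members of $\J$ are separated in both. We say that $\J$ has the \emph{greatest element property} if every $\J$-equivalence class has a member that contains all other members.
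\end{defn}

Markov equivalence is the case where $\J$ contains all statements. A statement about sets is separated exactly when all the corresponding singleton statements are. Markov equivalence and the homogeneous equivalences are therefore given by families of singleton statements. \emph{Except in Subsection \ref{ssec:sets}, all families consist of singleton statements.}

\begin{lem}\label{lem:union}
Any family $\J$ has the greatest element property if and only if $\G_1\cup\G_2$ is $\J$-equivalent to $\G_1$ whenever $\G_2$ is.
\end{lem}

\begin{exmp}\label{ex:first}
Let $V=\{\alpha,w,c\}$, and let $\J$ consist of the statements $\ind xy{\{y\}}$ with $x\ne y$. Let $\F$ have the edge $w\bi c$ and an arrow from $c$ to every node. In both $\F+(\alpha\to w)$ and $\F+(w\to c)$, the only separated member of $\J$ is $\ind\alpha c{\{c\}}$. It is connected in their union, so their class has no greatest element.
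\end{exmp}

\section{Minors}\label{sec:minors}

A family gives rise to smaller families by marginalizing some nodes and conditioning on others. We borrow the name for this operation from the theory of conditional independence structures \cite{matus}.

\begin{defn}[Minor]
Let $S,K\subseteq V$ be disjoint. The \emph{minor} of $\J$ on $S$ given $K$ is the following family of statements over $S$:
\[
\J[S,K]=\{\ind\alpha\beta T : \alpha,\beta\in S,\ T\subseteq S,\ \ind\alpha\beta{T\cup K}\in\J\}.
\]
\end{defn}

The greatest element property of a minor refers to DMGs on $S$.

\begin{lem}\label{lem:minor}
If $\J$ has the greatest element property, then so does each of its minors.
\end{lem}

The proof extends a DMG on $S$ to a DMG on $V$ in such a way that no statement outside the minor depends on the original graph. Thus a pair of graphs like the one in Example \ref{ex:first} cannot be told apart by testing statements elsewhere.

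\section{Properties of families of statements}\label{sec:cond}

When a set $C$ is fixed, we use the abbreviations
\[
[x,y]_T=\ind xy{C\cup T},\qquad \row x_T=\{[x,y]_T: y\in C\cup T\}
\]
for $T\subseteq V\setminus C$ and $x\notin C\cup T$. We omit an empty $T$ and write, for instance, $[x,y]_{\alpha w}$ for $T=\{\alpha,w\}$. The set $\row x_T$ is called a \emph{row}, and $\J$ contains a row if it contains all its members.

\begin{defn}[Complete family]\label{def:complete}
We say that $\J$ is \emph{complete} if the following holds for every nonempty $C$, every $[\alpha,\beta]\in\J$, and every node $w\notin C\cup\{\alpha,\beta\}$. (Conditions (r1) and (r5) do not involve $w$ and are required whether or not such a node exists.)

If $\beta\in C$, then
\begin{enumerate}[label=(r\arabic*),nosep]
\item $\J$ contains $\row\alpha$,
\item $\J$ contains $[\alpha,w]$ or $\row\alpha_w$,
\item $\J$ contains $\row w$ or $\row w_\alpha$, or else $|C|=1$ and $\J$ contains both $[w,\alpha]$ and $\row\alpha_w$.
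\end{enumerate}

If $\beta=\alpha$, then
\begin{enumerate}[label=(r\arabic*),nosep,start=4]
\item $\J$ contains $[w,\alpha]$, $\row w_\alpha$ or $[\alpha,\alpha]_w$.
\end{enumerate}

If $\beta\notin C\cup\{\alpha\}$, then
\begin{enumerate}[label=(r\arabic*),nosep,start=5]
\item at least two of the following hold: (a) $\J$ contains $\row\alpha$ or $\row\alpha_\beta$; (b) $\J$ contains $\row\beta$ or $\row\beta_\alpha$; (c) $\J$ contains $[\beta,\beta]$ or $[\beta,\beta]_\alpha$,
\item $\J$ contains $[w,\beta]_T$ for some $T\subseteq\{\alpha,\beta\}$,
\item $\J$ contains $[\alpha,\beta]_w$, or $[\alpha,w]_T$ for some $T\subseteq\{\beta,w\}$,
\item $\J$ contains $[\alpha,\beta]_w$, $[w,\beta]$, $[w,\beta]_\alpha$, or $[\beta,w]_T$ for some $T\subseteq\{\alpha,w\}$.
\end{enumerate}
\end{defn}

Each condition rules out one or more small pairs of graphs. For example, the family in Example \ref{ex:first} violates (r2).

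\begin{prop}\label{prop:nec}
If every minor of $\J$ on at most four nodes has the greatest element property, then $\J$ is complete.
\end{prop}

The next proposition is the central step. It shows that, apart from unconditional statements, these small pairs are the only obstacles.

\begin{prop}\label{prop:suf}
Let $\J$ be complete and let $\G_1$ and $\G_2$ be $\J$-equivalent. If a member of $\J$ with a nonempty conditioning set is separated in $\G_1$, then it is separated in $\G_1\cup\G_2$.
\end{prop}

\section{Greatest elements}\label{sec:main}

\subsection{A four-node criterion}

\begin{thm}\label{thm:main}
For a family $\J$ of singleton statements, the following are equivalent.
\begin{enumerate}[label=(\roman*),nosep]
\item Every $\J$-equivalence class of DMGs has a greatest element.
\item Every minor of $\J$ on at most four nodes has the greatest element property.
\item $\J$ is complete, and $\J[S,\emptyset]$ has the greatest element property whenever $|S|\le4$ and $\J[S,\emptyset]$ contains an unconditional statement.
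\end{enumerate}
They can be checked in time polynomial in $|V|+|\J|$.
\end{thm}

In particular, a family without unconditional statements has the greatest element property if and only if it is complete.

\begin{exmp}[Three nodes are not enough]
Let $V=\{\alpha,w,c,c'\}$ and $C=\{c,c'\}$. Let $\J$ consist of the rows $\row\alpha$ and $\row\alpha_w$ and the statements $[\alpha,\alpha]$ and $[w,\alpha]$. This family violates (r3), so it lacks the greatest element property.

Consider its minors on three nodes. A minor that omits $\alpha$ is empty. One that omits $w$ consists of the row $\row\alpha$ and possibly $[\alpha,\alpha]$, and it is complete. One that omits $c'$ is either empty or is the family defined as above with $C=\{c\}$. This family is complete too: (r3) holds by its last alternative, and $[w,\alpha]$ satisfies (r5) through (b) and (c). The case of $c$ is symmetric. None of these minors contains an unconditional statement, so all have the greatest element property. Smaller minors are minors of these. Hence four cannot be replaced by three in (ii).
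\end{exmp}

\subsection{Constructing the greatest element}

Mogensen and Hansen \cite{mh} obtain the greatest element from their conditions for potential parents and siblings, which refer to statements that need not be in $\J$. The following construction uses $\J$ only. For $S\subseteq V\setminus C$, let $\J_{C,S}$ be the set of all $[x,y]_T\in\J$ with $x\in S$, $y\in S\cup C$ and $T\subseteq S$.

\begin{prop}\label{prop:construct}
Let $\J$ have the greatest element property, and let $\N$ be the greatest element of the class of $\G$. An edge $e$ is in $\N$ if and only if the following holds. For every conditioning set $C$ occurring in $\J$, and every $S\subseteq V\setminus C$ such that $|S|\le4$ and both ends of $e$ are in $S\cup C$, some DMG on $S\cup C$ contains $e$ and agrees with $\G$ on $\J_{C,S}$. Given which members of $\J$ are separated in $\G$, one can compute $\N$ in time polynomial in $|V|+|\J|$.
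\end{prop}

\subsection{Particular families}

The first corollary is a converse to the theorem on homogeneous families in \cite{weak}.

\begin{cor}\label{cor:top}
Let $\J$ have the greatest element property. Suppose that $C\neq\emptyset$ is maximal among the conditioning sets occurring in $\J$ and that $|V\setminus C|\ge2$. Then $\J$ contains $\ind\alpha\beta C$ for all $\alpha\notin C$ and $\beta\ne\alpha$.
\end{cor}

We call $\ind\alpha\beta C$ a \emph{$\delta$-statement} if $\beta\in C$. In a directed graph it expresses that $\beta$ is $\delta$-separated from $\alpha$ given $C\setminus\{\beta\}$ \cite[Supplement, Section A]{mh}.

\begin{cor}\label{cor:delta}
A family $\J$ of $\delta$-statements has the greatest element property if and only if, whenever it contains $\ind\alpha\beta C$, it also contains $\ind\alpha cC$ for all $c\in C$, as well as $\ind\alpha w{C\cup\{w\}}$ and $\ind w\alpha{C\cup\{\alpha\}}$ for all $w\notin C\cup\{\alpha\}$.
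\end{cor}

\begin{exmp}[Bounded conditioning sets]
Let $1\le k\le|V|-2$. The family of all singleton statements with $|C|\le k$ is homogeneous and has the greatest element property. The family of all $\delta$-statements with $|C|\le k$ never has it. The family of all $\delta$-statements with $|C|\ge k$ always has it, and so does the family of all $\delta$-statements $\ind\alpha\beta C$ for which $C\cup\{\alpha\}$ contains a fixed set of nodes.
\end{exmp}

Call $\ind\alpha\beta C$ \emph{elementary} if $\beta\in C\cup\{\alpha\}$. For $|V|=n$ there are $n(n+1)2^{n-2}$ elementary statements. It was noted in \cite[Supplement, Section B]{mh} that the $\delta$-statements determine Markov equivalence among DMGs with all loops present. The next result covers all DMGs and shows that nothing can be left out.

\begin{prop}\label{prop:elem}
For each elementary statement $s$ there is a DMG in which $s$ is the only separated singleton statement. Moreover, $\J$-equivalence coincides with Markov equivalence if and only if $\J$ contains all elementary statements.
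\end{prop}

Consequently, the worst-case number of oracle queries needed to learn a Markov equivalence class is exactly $n(n+1)2^{n-2}$, even if queries are chosen adaptively. Indeed, if the true graph has all possible edges, then every elementary statement must be queried. The proposition also shows that the nonempty families in Corollary \ref{cor:delta} define equivalence relations that no homogeneous family defines. A homogeneous family containing $\ind\alpha\beta C$ also contains the elementary statement $\ind\alpha\alpha C$, which is not a $\delta$-statement.

\subsection{Statements about sets of nodes}\label{ssec:sets}

The definition of weak equivalence in \cite{weak} also allows a family to contain $\ind ABC$ without the corresponding singleton statements. For such families we have a sufficient condition.

\begin{lem}\label{lem:cone}
Let $\emptyset\neq A\subseteq V\setminus C$ and $B\subseteq V$. Suppose that $\G_1$ and $\G_2$ agree on $\ind{A\cup\{x\}}{B\cup\{y\}}C$ for all $x\notin C$ and $y\in V$. Then $\G_1\cup\G_2$ agrees with them on $\ind A{B\cup\{y\}}C$ for all $y\in V$.
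\end{lem}

With $A=\{\alpha\}$ and $B=\emptyset$, this gives a short proof of the existence of greatest elements in \cite{mh} and \cite{weak}. However, no analogue of Theorem \ref{thm:main} can be checked in polynomial time unless $\mathrm{P}=\mathrm{NP}$.

\begin{thm}\label{thm:hard}
Given $V$ and a list $\J$ of statements $\ind ABC$, it is coNP-complete to decide whether $\J$ has the greatest element property. This holds even if all statements have the same conditioning set $C$ and $|V\setminus C|=2$.
\end{thm}

\section{Discussion and conclusion}

We characterized the families of singleton statements for which every equivalence class of DMGs has a greatest element. The characterization does not depend on data, so it can be checked when the tests are chosen. If it fails through one of (r1)--(r8), the violated condition indicates which tests could be added. Corollary \ref{cor:delta} shows that an analysis restricted to small conditioning sets must test some statements that omit the past of the target, or give up the guarantee of a greatest element.

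For unconditional statements, Theorem \ref{thm:main} gives a finite check on four nodes, and we have not reduced it to a list like (r1)--(r8). The algorithm of Proposition \ref{prop:construct} has large constants and assumes correct answers to the tests. A practical version remains to be developed.

\appendix
\section{Proofs}\label{sec:proofs}

We first fix some notation. Let $C$ be given. In a DMG, for $x\notin C$, we write
\begin{itemize}[nosep]
\item $x\Rightarrow y$ if $[x,y]$ is connected,
\item $x\frown y$ if $y\notin C$ and there is a $C$-open walk, possibly trivial, between $x$ and $y$,
\item $x\tl y$ if $y\notin C$ and either $x=y$ or some $C$-open walk from $x$ to $y$ ends with a tail at $y$.
\end{itemize}
Composition of walks gives three rules. If $x\tl y$ and $y\Rightarrow z$, then $x\Rightarrow z$. If $x\frown y$ and $y\to z$, then $x\Rightarrow z$. If $x\Rightarrow c$ and $y\Rightarrow c$ with $c\in C$, then $x\frown y$.

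Let $T\subseteq V\setminus C$. A walk without interior nodes in $T$ is $(C\cup T)$-open if and only if it is $C$-open. If a $(C\cup T)$-open walk is cut at its interior nodes in $T$, the resulting \emph{pieces} are $C$-open and have heads at the cut points. We also use the following observation.
\begin{itemize}
\item[(H)] If $x\tl y$ fails, then any $C$-open walk from $x$ to $y\notin C$, stopped at its first visit to $y$, ends with a head at $y$.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem:union}]
If $\N$ is the greatest element of the class of $\G_1$ and $\G_2$, then $\G_1\subseteq\G_1\cup\G_2\subseteq\N$, and monotonicity shows that the union is in the class. Conversely, a class closed under unions contains the union of its finitely many members.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:minor}]
Let $W=V\setminus(S\cup K)$. For a DMG $\G$ on $S$, form $\hat\G$ on $V$ by adding $k\to v$ and $w\bi v$ for all $k\in K$, $w\in W$ and $v\in V$. Consider $\ind\alpha\beta C$ in $\hat\G$. It is connected by $\alpha\leftarrow k\to\beta$ if some $k\in K$ is outside $C$, by $\alpha\bi w\bi\beta$ if some $w\in W$ is in $C$, and by $\alpha\bi\beta$ if $\alpha$ or $\beta$ is in $W$.

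In the remaining case, $K\subseteq C\subseteq S\cup K$ and $\alpha,\beta\notin W$. A connecting walk then has no tail in $K$. It also avoids $W$, since no edge has a tail in $W$. Hence it lies in $\G$. So the statement is separated if $\beta\in K$, and otherwise it has the same status as $\ind\alpha\beta{C\cap S}$ in $\G$.

It follows that $\G_1$ and $\G_2$ are $\J[S,K]$-equivalent if and only if $\hat\G_1$ and $\hat\G_2$ are $\J$-equivalent. The construction commutes with unions, so Lemma \ref{lem:union} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nec}]
Fix $C\ne\emptyset$ and a statement $t\in\J$ with conditioning set $C$. In the table, $c$ and $c'$ are distinct nodes in $C$, and $\alpha,\beta,w$ are distinct nodes outside $C$. For each line, let $S$ be the set of nodes named in it. Let $\F$ be the DMG on $S$ with the listed edges and with arrows from each node in $S\cap C$ to every node in $S$. We compare $\F+e_1$ and $\F+e_2$ on the minor $\J[S,C\setminus S]$.

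Because of the added arrows, a statement whose conditioning set misses a node in $S\cap C$ is connected in both graphs. The other statements correspond to the $[x,y]_T$ with $x,y\in S$ and $T\subseteq S\setminus C$, and for these the added arrows play no role. The last column lists all those on which the two graphs differ. The subscript $*$ stands for every $T\subseteq S\setminus(C\cup\{x\})$.

\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llllll}
\hline
 & $t$ & edges of $\F$ & $e_1$ & $e_2$ & differences\\
\hline
1 & $[\alpha,c]$ & none & $\alpha\to c'$ & $c'\bi c$ & $[\alpha,c']$\\
2 & $[\alpha,c]$ & $w\bi c$ & $\alpha\to w$ & $w\to c$ & $[\alpha,w]_*$, $[\alpha,c]_w$\\
3a & $[\alpha,c]$ & $\alpha\bi\alpha$ & $w\to\alpha$ & $w\to c$ & $[w,\alpha]_*$, $[w,c]_*$\\
3b & $[\alpha,c]$ & $\alpha\bi\alpha$, $\alpha\bi w$, $w\bi w$ & $w\to\alpha$ & $w\bi c$ & $[w,c]_*$, $[\alpha,c]_w$\\
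3c & $[\alpha,c]$ & $\alpha\to c'$ & $w\to c'$ & $w\to c$ & $[w,c]_*$, $[w,c']_*$\\
4 & $[\alpha,\alpha]$ & $\alpha\to c$, $w\bi c$ & $\alpha\bi w$ & $w\to c$ & $[w,\alpha]_*$, $[\alpha,\alpha]_w$\\
5a & $[\alpha,\beta]$ & $\beta\bi\beta$ & $\alpha\to c$ & $\beta\to c$ & $[\alpha,c]_*$, $[\beta,c]_*$\\
5b & $[\alpha,\beta]$ & $\beta\to c$ & $\alpha\to c$ & $\beta\bi\beta$ & $[\alpha,c]_*$, $[\beta,\beta]_*$\\
5c & $[\alpha,\beta]$ & $\alpha\to c$ & $\beta\to c$ & $\beta\bi\beta$ & $[\beta,c]_*$, $[\beta,\beta]_*$\\
6 & $[\alpha,\beta]$ & $\alpha\to c$, $\beta\bi\beta$ & $w\to c$ & $w\to\beta$ & $[w,c]_*$, $[w,\beta]_*$\\
7 & $[\alpha,\beta]$ & $w\bi w$, $w\bi\beta$, $\beta\bi\beta$ & $\alpha\to w$ & $w\to\beta$ & $[\alpha,w]_*$, $[\alpha,\beta]_w$, $[\alpha,\beta]_{\beta w}$\\
8 & $[\alpha,\beta]$ & $\alpha\to c$, $w\bi c$, $\beta\bi\beta$ & $w\to c$ & $\beta\to w$ & $[\beta,w]_*$, $[\beta,c]_w$, $[\beta,c]_{\alpha w}$,\\
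 & & & & & $[w,\beta]$, $[w,\beta]_\alpha$, $[\alpha,\beta]_w$\\
\hline
\end{tabular}
\end{center}

In each line, $t$ is separated in both graphs. It is connected in their union by the following walks:
\[
\begin{array}{llll}
1:\ \alpha\to c'\bi c, & 2:\ \alpha\to w\to c, & 3a:\ \alpha\leftarrow w\to c, & 3b:\ \alpha\leftarrow w\bi c,
\end{array}
\]
\[
\begin{array}{lll}
3c:\ \alpha\to c'\leftarrow w\to c, & 4:\ \alpha\bi w\to c\leftarrow w\bi\alpha, & 5:\ \alpha\to c\leftarrow\beta\bi\beta,\\
6:\ \alpha\to c\leftarrow w\to\beta, & 7:\ \alpha\to w\to\beta, & 8:\ \alpha\to c\leftarrow w\leftarrow\beta\bi\beta.
\end{array}
\]
Since $|S|\le4$, Lemma \ref{lem:union} shows that $\J$ contains a statement from the last column.

Line 1 gives (r1) for every $C$. Thus $\J$ contains a row as soon as it contains one member of it. With this, lines 2, 4, 5a--5c, 7 and 8 give (r2), (r4), (r5), (r7) and (r8), respectively.

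If $\J$ contains neither $\row w$ nor $\row w_\alpha$, then line 3a gives $[w,\alpha]\in\J$, line 3b gives $\row\alpha_w\subseteq\J$, and line 3c shows that $|C|=1$. This is (r3).

Finally, line 6 gives (r6) directly or gives $[w,c]_T\in\J$ for some $T\subseteq\{\alpha,\beta\}$. In the latter case (r6) follows from (r1) if $\beta\in T$. If $\beta\notin T$, it follows from (r2), applied at the conditioning set $C\cup T$ with $\beta$ as the additional node.
\end{proof}

The next lemma describes the graphs in which a node is separated from itself. For $\beta\notin C$, call $D\subseteq V\setminus(C\cup\{\beta\})$ \emph{$\beta$-closed} if all parents of $\beta$ are in $C$, all siblings of $\beta$ are in $D$, and all children of nodes in $D$ are in $D$. A set that is $\beta$-closed in two graphs is $\beta$-closed in their union.

\begin{lem}\label{lem:closed}
\begin{enumerate}[label=(\alph*),nosep]
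\item If $D$ is $\beta$-closed and $T\cap D=\emptyset$, then any walk connecting $[x,\beta]_T$ has the form $x\leftarrow\cdots\leftarrow s\bi\beta$, with all nodes but the last in $D$. In particular, $x\in D$.
\item If $\beta\not\Rightarrow\beta$ in $\G$, then $D(\G)=\{x\notin C:x\Rightarrow\beta\}$ is $\beta$-closed. Let $T\cap D(\G)=\emptyset$ and $w\notin C\cup T\cup\{\beta\}$. Then each of $[w,\beta]_T$ and $[\beta,\beta]_w$ is connected if and only if $w\in D(\G)$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:closed}]
(a) The last edge cannot have a tail in $C$, so it is $s\bi\beta$ with $s\in D$. If $s$ is interior, it is a noncollider, and the preceding node is a child of $s$ and hence in $D$. Continue backwards.

(b) A parent $p\notin C$ of $\beta$ would give $\beta\leftarrow p\to\beta$, and a sibling $c\in C$ would give $\beta\bi c\bi\beta$. Siblings outside $C$ are in $D(\G)$. Let $x\in D(\G)$ and $x\to y$. If $y\in C$, we could follow a walk connecting $[x,\beta]$ backwards, traverse $x\to y\leftarrow x$, and return to $\beta$, giving $\beta\Rightarrow\beta$. So $y\notin C$, and $y\tl x\Rightarrow\beta$ shows that $y\in D(\G)$.

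If $w\notin D(\G)$, both statements are separated by (a). If $w\in D(\G)$, then (a) provides a walk $w\leftarrow\cdots\leftarrow s\bi\beta$ with interior nodes in $D(\G)$, and we may assume that $w$ occurs only once. This walk connects $[w,\beta]_T$. Its inverse followed by the walk itself connects $[\beta,\beta]_w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:suf}]
Let $\Hh=\G_1\cup\G_2$. Throughout, ``in both'' means in $\G_1$ and in $\G_2$. Call a member of $\J$ \emph{new} if it is connected in $\Hh$ and separated in both. Suppose that some new statement has a nonempty conditioning set. Choose $C\ne\emptyset$ maximal among the conditioning sets of new statements. Let $\omega$ be a shortest walk in $\Hh$ that connects a new statement with conditioning set $C$, and let this statement be $[\alpha,\beta]$. These choices give the following.
\begin{itemize}
\item[($*$)] A statement $[x,y]_T\in\J$ that is connected in $\Hh$ is connected in both if $T\ne\emptyset$, or if it is connected by a walk shorter than $\omega$.
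\end{itemize}
The walk $\omega$ has two further properties, since otherwise a part of it could be deleted. First, $\alpha$ is not an interior node, and no interior occurrence of $\beta$ is entered through a head. Second, consider an interior occurrence of $w\notin C\cup\{\beta\}$. If it is entered through a head, it is the first occurrence of $w$. If it is left through a head, it is the last.

\medskip\noindent\textbf{Case 1: $\beta=\alpha$.} By (r4) and Lemma \ref{lem:closed}(b), $D(\G_1)=D(\G_2)$. This set is $\beta$-closed in $\Hh$, so Lemma \ref{lem:closed}(a) contradicts the existence of $\omega$.

\medskip\noindent\textbf{Case 2: $\beta\in C$.} If an interior node $v$ of $\omega$ is entered through a head, then $\alpha\Rightarrow v$ in both. For $v\in C$, this follows from (r1) and ($*$). For $v\notin C$, the initial segment of $\omega$ connects both $[\alpha,v]$ and $[\alpha,v]_v$, and we use (r2) and ($*$).

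Let $v$ be the last node before the end of $\omega$ that is the starting node or is entered through a head. If the next edge were the last one, then $\alpha\Rightarrow\beta$ in the graph $\G_i$ containing that edge. So $\omega$ ends with $v\leftarrow y_1\leftarrow\cdots\leftarrow y_k$, $k\ge1$, followed by an edge with a head at $\beta$. Here $v=\alpha$ or $v\in C$. We show by induction that $\alpha\tl y_j$ in both. For $j=k$, the last edge then gives $\alpha\Rightarrow\beta$ in one of the graphs, which is a contradiction.

Write $y=y_j$, and say that the edge by which $\omega$ enters $y$ is in $\G_1$. The induction hypothesis, or the property of $v$ if $j=1$, gives $\alpha\tl y$ in $\G_1$. Hence $y\not\Rightarrow\beta$ in $\G_1$. Looking at the last piece of a connecting walk, we see that $[y,\beta]_\alpha$ is separated in $\G_1$ as well. The rest of $\omega$ connects both $[y,\beta]$ and $[y,\beta]_\alpha$, so by ($*$) neither is in $\J$. By (r3), $C=\{\beta\}$, and $\J$ contains $[y,\alpha]$ and $[\alpha,\beta]_y$.

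As $\alpha\not\Rightarrow\beta$ in $\G_1$, a walk showing $\alpha\tl y$ in $\G_1$ has no collider, and so it is directed from $y$ to $\alpha$. Thus $y\Rightarrow\alpha$ in both. If $\omega$ left $y$ through a tail, that edge would be $y\to\beta$, giving $\alpha\Rightarrow\beta$ in one of the graphs. So $\omega$ leaves $y$ through a head, and this is the last occurrence of $y$.

Suppose that $\alpha\tl y$ fails in $\G_2$. The walk from $\alpha$ to $y$ given by (H), followed by the rest of $\omega$, connects $[\alpha,\beta]_y$ in $\Hh$. By ($*$), this statement is connected in $\G_1$. The last piece gives $\alpha\Rightarrow\beta$ or $y\Rightarrow\beta$ in $\G_1$, and both are false. This completes the induction.

\medskip\noindent\textbf{Case 3: $\beta\notin C\cup\{\alpha\}$.} If $\beta\not\Rightarrow\beta$ in both, then $\alpha$ is in neither $D(\G_1)$ nor $D(\G_2)$. These sets are equal by (r6) and Lemma \ref{lem:closed}(b), and we get a contradiction as in Case 1. So assume that $\beta\Rightarrow\beta$ in $\G_1$. Since $\alpha\not\Rightarrow\beta$, it follows that $\alpha\not\frown\beta$ in $\G_1$. Let $\pi$ be the initial segment of $\omega$ up to the first occurrence of $\beta$. If $\pi\neq\omega$, then $\pi$ ends with a tail.

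\medskip\noindent\emph{Step 1: $\alpha\not\frown\beta$ in both, and if $\pi\ne\omega$, then $\beta\Rightarrow\beta$ in both.}

Suppose first that (r5c) holds. A walk connecting $[\beta,\beta]$ in $\G_1$ avoids $\alpha$, so it also connects $[\beta,\beta]_\alpha$. One of these two statements is therefore connected in $\G_2$. Since $\alpha\not\Rightarrow\beta$, the last piece gives $\beta\Rightarrow\beta$ in $\G_2$, and the claim follows.

Otherwise (r5a) and (r5b) hold, and by (r2), $\J$ contains $[\beta,\alpha]$ or $[\beta,\alpha]_\alpha$. Suppose that the claim fails. Then there is a $C$-open walk $\rho$ from $\alpha$ to $\beta$, with a tail at $\beta$ and without $\alpha$ or $\beta$ in its interior, which either lies in $\G_2$ or is shorter than $\omega$. In either case, every $[x,y]_T\in\J$ connected by a subwalk of $\rho$ or of its inverse is connected in $\G_1$. If $\rho$ has a collider $c$, then (r5a) and (r5b) give $\alpha\Rightarrow c$ and $\beta\Rightarrow c$ in $\G_1$, by taking first pieces and using $\alpha\not\frown\beta$. If $\rho$ has no collider, it is directed from $\beta$ to $\alpha$, and we get $\beta\Rightarrow\alpha$ in $\G_1$. Each conclusion contradicts $\alpha\not\frown\beta$ in $\G_1$.

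\medskip
By Step 1, no piece of a walk in $\G_i$ can join $\alpha$ and $\beta$. This gives the following in each $\G_i$, for $\gamma\in\{\alpha,\beta\}$ and $w\notin C\cup\{\alpha,\beta\}$.
\begin{enumerate}[label=(p\arabic*),nosep]
\item A $(C\cup T)$-open walk between $\gamma$ and $w$, with $T\subseteq\{\alpha,\beta,w\}$, implies $\gamma\frown w$. (Take a shortest subwalk between the two nodes.)
\item If $[w,\beta]_T$ is connected and $T\subseteq\{\alpha,\beta\}$, then $w\Rightarrow\beta$. (Take the first piece that ends with a head at $\beta$. It cannot start at $\alpha$.)
\item If $[\alpha,\beta]_w$ is connected, then $\alpha\Rightarrow w$ and $w\Rightarrow\beta$. (Take the first and last pieces.)
\end{enumerate}
From now on, let $\gamma=\alpha$ if (r5a) holds and $\gamma=\beta$ otherwise, in which case (r5b) holds. Apply ($*$) to the segment of $\pi$ between $\gamma$ and a collider, and take first pieces. This gives
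\begin{equation}\label{eq:coll}
\gamma\Rightarrow c\ \text{ in both, for every collider $c$ on $\pi$.}
\end{equation}
Call an interior node $w\notin C$ of $\pi$ \emph{special} if $\pi\ne\omega$ and neither $[w,\beta]$ nor $[w,\beta]_\alpha$ is in $\J$.

\medskip\noindent\emph{Step 2: for each interior node $w\notin C$ of $\pi$, either $w\Rightarrow\beta$ in both, or $w$ is special and $\alpha\frown w$ in both.}

If $w$ is not special, then the rest of $\omega$ connects some $[w,\beta]_T\in\J$ with $T\subseteq\{\alpha,\beta\}$; when $\pi=\omega$ we use (r6) here. By ($*$) and (p2), $w\Rightarrow\beta$ in both.

Let $w$ be special. By (r6) and (r1), $\J$ contains a row $\row w_T$ with $\beta\in T\subseteq\{\alpha,\beta\}$. It also contains $[w,\alpha]_{T'}$ for some $T'$ with $\beta\in T'\subseteq\{\alpha,\beta\}$. This is clear if $\alpha\in T$ and follows from (r2) otherwise. Since $w$ is a noncollider, we can follow $\pi$ from $w$ along a directed walk until we reach a collider or an endpoint. This endpoint cannot be $\beta$, because $\pi$ ends with a tail.

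If we reach $\alpha$, then $[w,\alpha]_{T'}$ is connected in both by ($*$), and (p1) gives $\alpha\frown w$ in both. If we reach a collider $c$, then $[w,c]_T$ is connected in both. By \eqref{eq:coll}, each graph has a walk connecting $[\gamma,c]$, and a shortest such walk has neither $\alpha$ nor $\beta$ in its interior. Joining the two walks at $c$ and using (p1) gives $\gamma\frown w$ in both. If $\gamma=\beta$, then $w\Rightarrow\beta$ in both, because $\beta\Rightarrow\beta$ in both by Step 1.

\medskip\noindent\emph{Step 3: the contradiction.}

Call an occurrence of a node on $\pi$ \emph{$\alpha$-secured} if each $\G_i$ has a $C$-open walk from $\alpha$ to it that stays $C$-open when the next edge of $\pi$ is appended. Define \emph{$\beta$-secured} in the same way, using walks from $\beta$ and the preceding edge. The first node is $\alpha$-secured and the last is $\beta$-secured. We show that each interior occurrence is one or the other. Then some edge of $\pi$ leads from an $\alpha$-secured to a $\beta$-secured occurrence. In the graph containing this edge we get $\alpha\frown\beta$, contrary to Step 1.

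Colliders are $\gamma$-secured by \eqref{eq:coll}. For a noncollider $w$ we treat the two alternatives of Step 2.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $w\Rightarrow\beta$ in both and that the occurrence is not $\beta$-secured. Then it is entered through a head, so it is the first occurrence of $w$ and is left through a tail. Moreover, $\beta\tl w$ fails in some $\G_i$. It suffices to show $\alpha\frown w$ in both.

If $[\alpha,w]_T\in\J$ for some $T\subseteq\{\beta,w\}$, then the initial segment of $\pi$ connects it, and ($*$) and (p1) apply. Otherwise $[\alpha,\beta]_w\in\J$ by (r7). Apply (H) to the inverse of a walk connecting $[w,\beta]$ in $\G_i$. This gives a $C$-open walk from $w$ to $\beta$ with heads at both ends and without $w$ in its interior. Preceded by the initial segment of $\pi$, it connects $[\alpha,\beta]_w$ in $\Hh$. Now ($*$) and (p3) apply.

\item Suppose that $w$ is special, that $\alpha\frown w$ in both, and that the occurrence is not $\alpha$-secured. Then it is left through a head, so it is the last occurrence of $w$ on $\omega$ and is entered through a tail. Moreover, $\alpha\tl w$ fails in some $\G_i$. It suffices to show $\beta\frown w$ in both.

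If $[\beta,w]_T\in\J$ for some $T\subseteq\{\alpha,w\}$, then the inverse of the final segment of $\pi$ connects it, and ($*$) and (p1) apply. Otherwise $[\alpha,\beta]_w\in\J$ by (r8), since $w$ is special. The walk from $\alpha$ to $w$ in $\G_i$ given by (H), followed by the rest of $\omega$, connects $[\alpha,\beta]_w$ in $\Hh$. Again ($*$) and (p3) apply.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:minor} shows that (i) implies (ii), and Proposition \ref{prop:nec} shows that (ii) implies (iii).

Assume (iii), and suppose that $\G_1$ and $\G_2$ are $\J$-equivalent but their union is not in their class. Add the edges of $\G_2$ to $\G_1$ one at a time. We find a graph $\G$ in the class and an edge $e$ of $\G_2$ such that some $t\in\J$ is separated in $\G$ and connected in $\G+e$. By Proposition \ref{prop:suf}, $t=\ind\alpha\beta\emptyset$ for some $\alpha$ and $\beta$. Let $S$ consist of $\alpha$, $\beta$ and the ends of $e$.

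The latent projections $\mathcal M$ of $\G$ and $\mathcal M_2$ of $\G_2$ on $S$ are $\J[S,\emptyset]$-equivalent, and $t$ is separated in both. Both ends of $e$ are in $S$, so $e$ is an edge of $\mathcal M_2$, and the latent projection of $\G+e$ is $\mathcal M+e$. Hence $t$ is connected in $\mathcal M\cup\mathcal M_2$. This contradicts (iii), so (i) holds by Lemma \ref{lem:union}.

Completeness is checked directly from Definition \ref{def:complete}. The rest of (iii) concerns $O(|V|^4)$ families on at most four nodes, each of which can be checked in constant time.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:construct}]
If $e$ is in $\N$, then the latent projection of $\N$ on $S\cup C$ is a graph of the required kind.

If $e$ is not in $\N$, then some $t=\ind\alpha\beta C\in\J$ is separated in $\G$ and connected in $\G+e$. Let $S$ consist of those of $\alpha$, $\beta$ and the ends of $e$ that are outside $C$. Let $\mathcal M$ be the latent projection of $\G$ on $S\cup C$. As above, $t$ is connected in $\mathcal M+e$. Suppose that a DMG $\F$ on $S\cup C$ contains $e$ and agrees with $\G$ on $\J_{C,S}$. Add to $\F$ and to $\mathcal M$ all arrows from $C$ to $S\cup C$. This does not affect statements whose conditioning set contains $C$, and it connects all other singleton statements. The resulting graphs are $\J[S\cup C,\emptyset]$-equivalent, and $t$ is separated in both but connected in their union. This contradicts Lemmas \ref{lem:union} and \ref{lem:minor}.

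It remains to decide in polynomial time whether $\F$ exists for given $e$, $C$ and $S$. Edges with a tail in $C$ can be ignored. The \emph{type} of $c\in C$ records, for each $x\in S$, whether $x$ is a parent and whether $x$ is a sibling of some node joined to $c$ by a possibly trivial bidirected path in $C$. There are at most $2^8$ types. The status of $[x,y]_T$ depends only on the edges within $S$, the set of types that occur, and, if $y\in C$, the type of $y$. Every assignment of types is realized by a graph without edges within $C$. Requiring $e$ to be present restricts only the edges within $S$ or the types of the ends of $e$; for $e=(c\bi c')$, the two types must be equal.

We enumerate the boundedly many choices of the edges within $S$, the set of types, and the types of the ends of $e$ in $C$. For each choice, we check the statements $[x,y]_T$ with $y\in S$, and list for each $c\in C$ the types consistent with the remaining statements. We must then pick a type from each list so that every type in the chosen set is used. This is a bipartite matching problem.
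\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:top} and \ref{cor:delta}]
In Corollary \ref{cor:top}, $\J$ is complete, and the alternatives with $T\neq\emptyset$ are unavailable at $C$. By (r4), $\J$ contains some $[\alpha,\beta]$ with $\alpha\ne\beta$. By (r1) or (r5), it contains some row $\row x$. Then (r3) gives $\row w$ for all $w\notin C$, and (r2) gives the remaining statements.

In Corollary \ref{cor:delta}, only (r1)--(r3) apply, and $[\alpha,w]$ and $[w,\alpha]$ are not in $\J$. So (r2) says that $\row\alpha_w\subseteq\J$. By (r2) again, $\row w\subseteq\J$ implies $\row w_\alpha\subseteq\J$, so (r3) says that $\row w_\alpha\subseteq\J$. Together with (r1), these are the stated conditions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:elem}]
Let $s=\ind\alpha\beta C$ be elementary and put $W=V\setminus(C\cup\{\alpha\})$. From the DMG with all possible edges, delete $\alpha\to\beta$, the directed edges from $W$ to $V\setminus W$, and the bidirected edges between $\beta$ and $C\cup\{\alpha\}$. A walk connecting $s$ would end with $w\bi\beta$ for some $w\in W$. Read backwards, it would then stay in $W$ and never reach $\alpha$. So $s$ is separated.

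For $(x,y)\ne(\alpha,\beta)$, there is an edge from $x$ with a head at $y$. For $C'\ne C$, the statement $\ind\alpha\beta{C'}$ is connected by $\alpha\leftarrow c\to\beta$ with $c\in C\setminus C'$, or by $\alpha\bi w\bi\beta$ with $w\in C'\cap W$. This proves the first claim. In particular, $s$ is needed to distinguish this graph from the graph with all edges.

Conversely, let $\beta\notin C\cup\{\alpha\}$. Considering the first visit to $\beta$ shows that $[\alpha,\beta]$ is connected if and only if $[\alpha,\beta]_\beta$ is connected, or both $\alpha\frown\beta$ and $\beta\Rightarrow\beta$. A shortest $C$-open walk between $\alpha$ and $\beta$ has a head at one end or contains a collider. Hence $\alpha\frown\beta$ if and only if $[\alpha,\beta]_\beta$ or $[\beta,\alpha]_\alpha$ is connected, or $\alpha\Rightarrow c$ and $\beta\Rightarrow c$ for some $c\in C$. All these conditions concern elementary statements.
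\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cone}]
There is nothing to prove if $\ind ABC$ is connected in $\G_1$, so assume that it is separated. Let $F$ be the set of $y$ for which $\ind A{B\cup\{y\}}C$ is connected. The set $F$ is the same in both graphs. We may assume that $F\ne V$, so that $\ind ABC$ is separated in $\G_2$ too. Then $F$ is disjoint from $B$, and in each graph it is the set of $y$ with $\alpha\Rightarrow y$ for some $\alpha\in A$.

Let $R$ be the set of $x\notin C$ such that $x\Rightarrow y$ only for $y\in F$. Equivalently, $\ind{A\cup\{x\}}{B\cup\{y\}}C$ is separated for all $y\notin F$. So $R$ is also the same in both graphs. It contains $A$, and in each graph it contains $y$ whenever $x\tl y$ for some $x\in R$.

Consider a $C$-open walk in $\G_1\cup\G_2$ that starts in $A$ and ends with a head. We claim that nodes entered through a head are in $F$ and nodes entered through a tail are in $R$. We use induction along the walk, arguing at each step in a graph $\G_i$ that contains the next edge. If the current node $x$ is the start or was entered through a tail, then $x\in R$, and the next node $y$ satisfies $x\Rightarrow y$ or $x\tl y$ according to its mark. If $x$ was entered through a head, then $\alpha\Rightarrow x$ in $\G_i$ for some $\alpha\in A$. Appending the next edge gives $\alpha\Rightarrow y$ or $\alpha\tl y$. This proves the claim. So the walk ends in $F$, as required.
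\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Connection is a reachability problem on pairs consisting of a node and the mark through which it is entered, so it can be decided in polynomial time. By Lemma \ref{lem:union}, a pair of graphs certifies failure of the greatest element property. The problem is therefore in coNP.

For hardness we use satisfiability of formulas in which each clause has only positive or only negative literals. This is NP-complete: in any formula, replace each literal $\neg z$ by a new variable $z'$ and add the clauses $z\vee z'$ and $\neg z\vee\neg z'$. Given such a formula with variable set $Z$ and nonempty clauses, let $C=Z\cup\{d\}$ and $V=C\cup\{a,b\}$. Identify each clause with its set of variables. Let $\J$ consist of $[a,b]$, $[b,b]$ and, for all $y\in V$, the \emph{clause statements}
\begin{align*}
&\ind{a}{P\cup\{y\}}C,\quad \ind{\{a,b\}}{P\cup\{y\}}C &&\text{for each positive clause }P,\\
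&\ind{b}{Q\cup\{y\}}C,\quad \ind{\{a,b\}}{Q\cup\{y\}}C &&\text{for each negative clause }Q.
\end{align*}

Suppose that the formula has a satisfying assignment. Let $\F$ have the edges $b\bi b$, $a\to z$ for each true $z$, and $b\to z$ for each false $z$. In both $\F+(a\to d)$ and $\F+(b\to d)$, the only separated member of $\J$ is $[a,b]$. It is connected in their union, so the greatest element property fails.

Suppose that the formula is unsatisfiable. Let $\G_1$ and $\G_2$ be $\J$-equivalent, with union $\Hh$. By Lemma \ref{lem:cone}, $\Hh$ agrees with them on all clause statements. If $b\not\Rightarrow b$ in both, apply Lemma \ref{lem:closed} with $\beta=b$. The set $D(\G_i)\subseteq\{a\}$ is determined by $[a,b]$, so $\Hh$ agrees with both graphs on $[b,b]$ and $[a,b]$.

It remains to consider the case where $b\Rightarrow b$ and $a\not\Rightarrow b$ in both, so that $a\not\frown b$ in both. We must show that $a\not\Rightarrow b$ in $\Hh$. Declare $z\in Z$ true if $a\Rightarrow z$ in $\G_1$. Some clause is violated. If it is a positive clause $P$, then $\ind a{P\cup\{b\}}C$ is separated in $\G_1$, hence in $\Hh$, and we are done.

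If it is a negative clause $Q$, then $a\Rightarrow z$, and therefore $b\not\Rightarrow z$, in $\G_1$ for all $z\in Q$. So $\ind bQC$ is separated in all three graphs, and the clause statements show that $\{y:b\Rightarrow y\}$ is the same in all three. Suppose that $a\frown b$ in $\Hh$, and take a shortest $C$-open walk from $a$ to $b$. Its interior nodes are in $C$. It is not a single edge, since that edge would be in some $\G_i$. The node $c$ following $a$ satisfies $b\Rightarrow c$ in $\Hh$ and hence in both graphs. In the graph containing the first edge we also have $a\Rightarrow c$, and so $a\frown b$. This is a contradiction. Thus $\J$ has the greatest element property exactly when the formula is unsatisfiable.
\end{proof}

\end{document}
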